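# POSITIVITY FOR QUANTUM REPRESENTATIONS OF MAPPING CLASS GROUPS

Claude

*Autonomous unpublished manuscript*

Abstract. A unitary modular tensor category defines a projective representation of the mapping class group of each closed surface. We determine when these representations are positive, that is, given up to scalars by matrices with entries $\ge0$. This happens in infinitely many genera if and only if they are the permutation representations of untwisted gauge theory with a finite group. This gives a necessary and sufficient condition for the absence of the obstruction behind the intrinsic sign problem of topological order.

## Introduction

**0.1.** Let $\mathcal C$ be a unitary modular tensor category. The Reshetikhin–Turaev construction attaches to $\mathcal C$ a number $\tau(M)$ for each closed oriented 3-manifold $M$. For each $g\ge1$ it also gives a projective representation $V_g$ of the mapping class group $\mathrm{Mod}_g$ of the closed oriented surface $\Sigma_g$ of genus $g$.

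Adapting a definition of Lusztig [L25] for modules over a convolution algebra, we call a nonzero submodule of $V_g$ *positive* if it has a basis in which every mapping class acts by a scalar multiple of a matrix with entries in $\mathbf R_{\ge0}$.

For example, let $G$ be a finite group and let $\mathcal C$ be the centre of the category of $G$-graded vector spaces. Then $V_g$ is the permutation representation on $\mathrm{Hom}(\pi_1\Sigma_g,G)/G$, and $\tau(M)=|\mathrm{Hom}(\pi_1M,G)|/|G|$; see [DW], [FQ], [TV].

**0.2.** We prove that positivity in infinitely many genera forces $V_g$ and $\tau$ to be as in this example, for some $G$ and for all $g$ and $M$ (see Theorem 1.4). It is enough to assume that a fixed proportion of $V_g$ is positive. Finiteness of the image of $\mathrm{Mod}_g$ is a much weaker property; see [LR].

**0.3.** The question comes from physics. A Hamiltonian is *stoquastic* if its off-diagonal entries are $\le0$. A topological order which cannot be realized by such Hamiltonians is said to have an *intrinsic sign problem*, and one would like to know which ones do.

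Obstructions were found by Hastings [H] for the double semion model, and in [RK], [GSR] for chiral phases. Smith, Golan and Ringel [SGR] tied the problem to the positivity of $V_1$ and deduced a condition on the twists. Seo et al. [S] used the signs of the higher Gauss sums to exclude most categories of small rank. These are necessary conditions; to our knowledge no necessary and sufficient one was known. In 6.2 we give a category which passes the tests of [SGR], [S] and is excluded by our theorem.

Here a topological order is described by the representations $V_g$, as proposed in [W], [WW]. The hypothesis which connects them with Hamiltonians is stated in 6.1. Our conclusion concerns closed surfaces and closed 3-manifolds; we do not assert an equivalence of categories. Nor do we say anything about simulation methods which do not need stoquasticity, such as that of [Sh].

**0.4.** In [L25], positive modules are built by summing over the orbits of a subgroup and are then identified by their traces. Two similar operations appear in our proof, which goes in the opposite direction. In a positive module, the average over a subgroup has as diagonal entries the inverses of the sizes of the orbits. For the subgroup which pushes one foot of a handle around the surface, traces force some orbit to have bounded, but not too small, size (§3). The group $G$ acts on this orbit. A second comparison of traces identifies the representations (§5).

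No theorem of [L25] is needed. The argument in 2.2 is the usual proof that a multiplicative character is extremal, as in [Th]. The pigeonhole argument in 4.2 is adapted from Dunfield and Thurston [DT].

**0.5.** If $f$ acts on a set $X$, we write $X^f$ for its fixed point set. Curves are simple and closed, and $t_\gamma$ is the Dehn twist along $\gamma$. The unit tangent bundle of a surface $S$ is $US$. All 3-manifolds are closed, connected and oriented.

## 1. The representations $V_g$

**1.1.** Let $S_h$ be the oriented surface of genus $h$ with one boundary circle, and let $\Gamma_h$ be its mapping class group. This group is generated by twists along nonseparating curves.

We view $S_h$ as a disc with $2h$ bands, giving the usual loops $a_1,b_1,\dots,a_h,b_h$ based at a boundary point. The bands $a_i,b_i$ form the $i$-th handle. Then $S_{h+k}$ is the boundary connected sum of $S_h$ and $S_k$, and $S_h\subset\Sigma_g$ for $h\le g$. We use freely the change of coordinates principle [FM, 1.3].

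Cut $S_n$ along curves parallel to $a_1,\dots,a_n$ and keep a disc containing one hole from each of the $n$ pairs. This gives a disc with $n$ holes $R_n\subset S_n$ whose complement is connected. Any curve in $R_n$ which surrounds a nonempty set of holes is nonseparating.

A pair of pants $Q$ in $S_h$ or $\Sigma_g$ is *good* if its complement is connected. We order its boundary circles as $\gamma,\gamma',\gamma''$, orient them so that $Q$ is on their left, and set

$$P_Q=t_{\gamma''}\,t_\gamma^{-1}\,t_{\gamma'}^{-1}.$$

This element is symmetric in $\gamma,\gamma'$. The group $\mathrm{Mod}_g$ acts transitively on good pairs of pants with ordered boundary.

**1.2.** Below, $Y,Z$ run over the simple objects of $\mathcal C$. Let $d_Y\ge1$ be the dimension of $Y$, let $\theta_Y$ be its twist, and let $s_{YZ}$ be the trace of the double braiding on $Y\otimes Z$. Set

$$D=\Big(\sum_Y d_Y^2\Big)^{1/2},\qquad \Delta=\sum_Yd_Y^2\theta_Y,\qquad L=\bigoplus_Y Y^*\otimes Y.$$

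We have $|\Delta|=D$ and $\overline{s_{YZ}}=s_{YZ^*}$. Moreover (see [BK, 3.1]),

(a) $\sum_Zd_Zs_{YZ}$ is $D^2$ for $Y=\mathbf 1$ and is $0$ otherwise; and $\sum_Zd_Z\theta_Zs_{YZ}=\Delta\theta_Y^{-1}d_Y$.

Let $\mathcal A_h=\mathrm{End}(L^{\otimes h})$, with its categorical trace $\mathrm{Tr}$. Note that $\mathrm{Tr}(1)=D^{2h}$.

**1.3.** We recall the facts about the construction which we shall use; see [Tu], [BK], [Ly].

(a) $V_g=\mathrm{Hom}(\mathbf 1,L^{\otimes g})$ is a Hilbert space with a projective unitary representation $\rho$ of $\mathrm{Mod}_g$. An element $x\in\mathcal A_h$ acts on $V_g$, $g\ge h$, as $x\otimes1$. The Verlinde formula states that

$$\dim\mathrm{Hom}(Y^*,L^{\otimes k})=\sum_Z(D/d_Z)^{2k-2}s_{YZ}/d_Z.$$

(b) An oriented curve $\gamma\subset S_h$ defines orthogonal projections $e^Y_\gamma\in\mathcal A_h$ with sum $1$. On $V_g$ we have $\rho(f)e^Y_\gamma\rho(f)^{-1}=e^Y_{f\gamma}$. We set $e_\gamma=e_\gamma^{\mathbf 1}$ and $T_\gamma=\sum_Y\theta_Ye^Y_\gamma$. The operator $T_\gamma$ represents $t_\gamma$, and these operators satisfy the lantern relation without a scalar factor. Curves in the two summands of $S_{h+k}$ give the corresponding elements of $\mathcal A_h\otimes1$ and $1\otimes\mathcal A_k$.

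(c) For $\gamma$ parallel to $a_1$ in $S_1$, the $e^Y_\gamma$ are the projections onto the summands $Y^*\otimes Y$ of $L$. For a suitable good $Q\subset S_2$, the operators $T_\gamma,T_{\gamma'},T_{\gamma''}$ act on $Y^*\otimes Y\otimes Z^*\otimes Z$ as the twists of $Y$, of $Z^*$ and of $Y\otimes Z^*$.

(d) We normalize $\tau$ by $\tau(S^1\times S^2)=1$. Suppose that $\Delta=D$. Then there is no anomaly, and $t_\gamma\mapsto T_\gamma$ defines linear representations of $\mathrm{Mod}_g$ and homomorphisms $\Gamma_h\to\mathcal A_h^\times$. The trace of $f\in\mathrm{Mod}_g$ on $V_g$ is the value of $\tau$ on the mapping torus of $f$. If $M(f)$ is the open book with page $S_h$ and monodromy $f\in\Gamma_h$, the gluing formula gives

$$\tau(M(f))=\sum_YD^{-1}d_Y\,\mathrm{tr}\big(f,\mathrm{Hom}(Y,L^{\otimes h})\big)=D^{-1}\mathrm{Tr}(f).$$

**Theorem 1.4.** *The following conditions on $\mathcal C$ are equivalent.*

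*(i) $V_g$ is positive for all $g\ge1$.*

*(ii) There exists $c>0$ such that, for infinitely many $g$, $V_g$ has a positive submodule of dimension at least $c\dim V_g$.*

*(iii) We have $\Delta=D$, and there is a finite group $G$ such that $\tau(M)=|\mathrm{Hom}(\pi_1M,G)|/|G|$ for every 3-manifold $M$.*

*(iv) There is a finite group $G$ such that, for all $g\ge1$, the projective representation $V_g$ is isomorphic to the permutation representation on $\mathrm{Hom}(\pi_1\Sigma_g,G)/G$.*

Clearly (iv) implies (i), and (i) implies (ii).

Assume (iii), and let $M$ be the mapping torus of $f\in\mathrm{Mod}_g$. A homomorphism $\pi_1M\to G$ is a pair $(\sigma,y)\in\mathrm{Hom}(\pi_1\Sigma_g,G)\times G$ with $\sigma\circ f_*=y\sigma y^{-1}$. Each conjugacy class of homomorphisms fixed by $f$ gives $|G|$ such pairs. By 1.3(d), the two representations in (iv) have the same character. Both are unitary, so (iv) holds.

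It remains to prove that (ii) implies (iii). This occupies §§2–5.

## 2. Traces in large genus

**2.1.** For $x\in\mathcal A_h$ we set $\chi(x)=D^{-2h}\mathrm{Tr}(x)$. We have $\chi(x\otimes y)=\chi(x)\chi(y)$ and $\chi(x^*)=\overline{\chi(x)}$. Let $\nu$ be the number of invertible simple objects. We show:

(a) *As $g\to\infty$, we have $\dim V_g\sim\nu D^{2g-2}$ and $\mathrm{tr}(x,V_g)/\dim V_g\to\chi(x)$.*

We have

$$\mathrm{tr}(x,V_g)=\sum_Y\mathrm{tr}\big(x,\mathrm{Hom}(Y,L^{\otimes h})\big)\dim\mathrm{Hom}(Y^*,L^{\otimes(g-h)}).$$

Only the $Y$ which occur in $L^{\otimes h}$ contribute. The dominant terms of the Verlinde formula are those with $d_Z=1$, that is, with $Z$ invertible. Such a $Z$ has trivial double braiding with $L$, so $s_{YZ}=d_Y$ for the $Y$ in question. The last factor above is therefore $D^{2(g-h)-2}(\nu d_Y+o(1))$. This proves (a).

Let $Q$ be good, with boundary $\gamma,\gamma',\gamma''$. From 1.3(c) and 1.2(a) we obtain

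(b) $\chi(e_\gamma)=D^{-2}$ and $\chi(T_\gamma)=\Delta D^{-2}$;

(c) $\chi(T_{\gamma''}T_\gamma^{-1}T_{\gamma'}^{-1})=D^{-4}\sum_{Y,Z}d_Yd_Zs_{YZ^*}=D^{-2}$;

(d) $\chi(T_\gamma^2T_{\gamma'}^2T_{\gamma''}^{-1})=D^{-4}\sum_{Y,Z}d_Yd_Z\theta_Y\theta_Zs_{YZ}=\Delta D^{-2}$.

(These are computed for the $Q$ of 1.3(c). By (a) and 1.3(b), they hold for any good $Q$.)

**2.2.** Let $g$ run through an infinite set of integers. Let $H_g$ be nonzero finite dimensional Hilbert spaces, and let $\mathrm{tr}'$ be the trace on $H_g$ divided by $\dim H_g$. Let $q=q_g$ be orthogonal projections with $\mathrm{tr}'(q)\ge c>0$, let $x=x_g$ be operators of norm at most $1$, and let $\lambda\in\mathbf C$.

Assume that for each $n$ and all large $g$ there are conjugates $x_1,\dots,x_n$ of $x$, by unitary operators commuting with $q$, such that

$$\mathrm{tr}'(x_i)\to\lambda,\qquad \mathrm{tr}'(x_i^*x_j)\to|\lambda|^2\quad(i\ne j).$$

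We show:

(a) $\mathrm{tr}(qx)/\mathrm{tr}(q)\to\lambda$.

Put $y=n^{-1}\sum_ix_i-\lambda$. Expanding gives $\limsup\mathrm{tr}'(y^*y)\le1/n$. We have $\mathrm{tr}(qx_i)=\mathrm{tr}(qx)$, so the Cauchy–Schwarz inequality gives

$$\Big|\frac{\mathrm{tr}(qx)}{\mathrm{tr}(q)}-\lambda\Big|^2=\frac{|\mathrm{tr}'(qy)|^2}{\mathrm{tr}'(q)^2}\le c^{-1}\mathrm{tr}'(y^*y).$$

Since $n$ is arbitrary, (a) follows.

**Proposition 2.3.** *For $g$ in an infinite set, let $W_g\subset V_g$ be a subspace stable under $\Gamma_{g-1}$, with $\dim W_g\ge c\dim V_g$, where $c>0$ is fixed. Let $q$ be the orthogonal projection onto $W_g$. Let $x$ be a product of elements $T_\gamma^{\pm1}$, $e_\gamma$ for curves $\gamma$ in a fixed $S_h$. Then $\mathrm{tr}(qx)/\dim W_g\to\chi(x)$.*

Write $S_{nh}$ as a boundary connected sum of $n$ copies of $S_h$, and let $x_i$ be the copy of $x$ in the $i$-th summand. By 1.3(b), $x_i$ is conjugate to $x$ under $\rho(\Gamma_{nh})$. These operators commute with $q$ when $g>nh$. By 2.1(a) and the multiplicativity of $\chi$, we can apply 2.2 with $\lambda=\chi(x)$. The proposition follows.

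## 3. Orbits of bounded size

**3.1.** In this section we assume 1.4(ii). We let $g\ge3$ run through an infinite set for which we have positive submodules $W_g\subset V_g$ with $\dim W_g\ge c\dim V_g$. We show:

(a) *$W_g$ has a basis $X=X_g$ with an action of $\mathrm{Mod}_g$ such that $T_\gamma x=t_\gamma x$ for all $x\in X$ and all nonseparating $\gamma$.*

Take a basis as in 0.1 and rescale its elements by positive numbers to have norm $1$. A matrix with entries $\ge0$ whose inverse also has entries $\ge0$ is monomial. Since $\rho(f)$ is unitary, it follows that $\rho(f)|_{W_g}$ is a scalar multiple of a permutation matrix. These permutations define an action of $\mathrm{Mod}_g$ on $X$.

Thus $T_\gamma=\lambda_\gamma t_\gamma$ on $W_g$. By 1.3(b), $\lambda_\gamma$ has the same value $\lambda$ for all nonseparating $\gamma$. As $g\ge3$, there is a lantern relation whose seven curves are nonseparating [FM, 5.1]. It gives $\lambda^4=\lambda^3$. This proves (a).

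Let $\mu$ be the uniform probability measure on $X$; integrals are taken with respect to $\mu$. Let $f\in\Gamma_h$ be written as a product of nonseparating twists and their inverses. Let $\chi(f)$ be the value of $\chi$ on the corresponding product of operators $T_\gamma^{\pm1}$. By (a) and 2.3,

(b) $\mu(X^f)\to\chi(f)$.

In particular $\chi(f)$ depends only on $f$, and $\chi(f)\ge0$. From 2.1(b) and $|\Delta|=D$ we deduce

(c) $\Delta=D$.

**3.2.** Let $\gamma$ be an oriented nonseparating curve in $\Sigma_g$. Cut along $\gamma$ and glue a disc to the boundary circle on the left. We obtain a surface $S\cong S_{g-1}$. Pushing this disc around $S$ defines a homomorphism $\pi_1(US)\to\mathrm{Mod}_g$; see [FM, 4.2.5]. Let $\Pi_\gamma$ be its image. We have $f\Pi_\gamma f^{-1}=\Pi_{f\gamma}$.

The fibre of $US$ is mapped to $t_\gamma^{\pm1}$. A lift of a nonseparating simple loop is mapped to $P_Q^{\pm1}$ times a power of $t_\gamma$, where $Q$ is a good pair of pants with first circle $\gamma$. Hence $\Pi_\gamma$ is generated by $t_\gamma$ and these $P_Q$. For $x\in X$ we set

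$$\phi_\gamma(x)=1/|\Pi_\gamma x|.$$

This is the diagonal entry at $x$ of the operator of averaging over $\Pi_\gamma$. We show:

(a) $\int\phi_\gamma\ge D^{-2}-o(1)$.

Let $E$ be the orthogonal projection onto the subspace of $V_g$ fixed by $T_\gamma$ and by all the operators $T_{\gamma''}T_\gamma^{-1}T_{\gamma'}^{-1}$, for $Q$ as above. By 1.3(c), on the image of $e_\gamma$ we have $T_\gamma=1$ and $T_{\gamma''}=T_{\gamma'}$. Hence $E\ge e_\gamma$.

The projection $q$ onto $W_g$ commutes with $E$. Thus $\mathrm{tr}(qE)$ is the number of $\Pi_\gamma$-orbits in $X$, and

$$\sum_{x\in X}\phi_\gamma(x)=\mathrm{tr}(qE)\ge\mathrm{tr}(qe_\gamma).$$

The left side does not depend on $\gamma$. Now (a) follows from 2.3 and 2.1(b).

**3.3.** We show:

(a) *For $2\le n\le g$ there are an oriented nonseparating curve $\gamma\subset S_n$ and elements $u_0,\dots,u_{n-1}\in\Pi_\gamma$ such that, for $i\ne j$, we have $u_i^{-1}u_j=P_Q^{\pm1}$ for some good $Q\subset S_n$ with first circle $\gamma$.*

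Number the holes of $R_n$ by $0,\dots,n-1$. Let $\gamma$ be the boundary of hole $0$, with $R_n$ on its left. Push hole $0$ around the other holes without rotating it in the plane. These pushes form a free group. It has generators $\xi_1,\dots,\xi_{n-1}$ such that $\xi_{i+1}\cdots\xi_j$ is the push along a simple loop surrounding the holes $i+1,\dots,j$.

This push is $(t_{\gamma''}t_{\gamma'}^{-1}t_\gamma^{-1})^{\pm1}$, where $\gamma'$ surrounds those holes and $\gamma''$ surrounds them together with hole $0$. The factor $t_\gamma^{-1}$ cancels the rotation of hole $0$ produced by $t_{\gamma''}$. The three curves bound a pair of pants, which is good because the complement of $R_n$ is connected. Thus $u_j=\xi_1\cdots\xi_j$ (with $u_0=1$) satisfies (a).

For $x\in X$, the $n$ points $u_ix$ lie in the orbit $\Pi_\gamma x$. By the Cauchy–Schwarz inequality,

(b) $\phi_\gamma(x)\le n^{-2}\,|\{(i,j);\ u_i^{-1}u_jx=x\}|$.

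**3.4.** Let $Q\subset\Sigma_g$ be good, with boundary $\gamma,\gamma',\gamma''$. We show:

(a) *If $A\subset X$ is stable under the stabilizer of the oriented curve $\gamma$, then $\int_A\phi_\gamma\le\mu(A\cap X^{P_Q})+1/g$.*

(b) $\int\phi_\gamma\phi_{\gamma'}\le D^{-4}+o(1)$.

For (a), we can assume that $\gamma$ is the curve of 3.3(a) with $n=g$. Integrate 3.3(b) over $A$. The pairs with $i=j$ contribute at most $1/g$. The stabilizer of $\gamma$ is transitive on the good pairs of pants with first circle $\gamma$. So each pair with $i\ne j$ contributes $g^{-2}\mu(A\cap X^{P_Q})$. This proves (a).

For (b), fix $n$. The integral is the same for all pairs of disjoint oriented curves with connected complement. We can therefore replace $\gamma,\gamma'$ by the curves of 3.3(a) in the two summands $S_n$ of $S_{2n}$. Let $u_i$, $u'_k$ be the corresponding elements.

Multiply the two inequalities 3.3(b) and integrate. The terms with $i=j$ or $k=l$ contribute at most $2/n$. For any other term, put $f=u_i^{-1}u_j$ and $f'=u_k'^{-1}u'_l$. By 3.1(b) and 2.1(c),

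$$\mu(X^f\cap X^{f'})\le\mu(X^{ff'})\to\chi(f)\chi(f')=D^{-4}.$$

Hence the upper limit of the integral is at most $D^{-4}+2/n$. This proves (b).

**Theorem 3.5.** *There is an integer $K$ such that, for all sufficiently large $g$ in our set, there exists $x\in X_g$ with $D\le|\Pi_\gamma x|\le K$.*

The assertion does not depend on $\gamma$. If $D=1$, then $\dim V_g=1$ and there is nothing to prove. Otherwise, let $r\ge1$ be the largest integer strictly less than $D$. Choose $K\ge D$ so large that

(a) $r^{-2}(D^{-2}-2/K)>D^{-4}$.

Suppose that the assertion fails for infinitely many $g$, and consider only those $g$. Let $Q$ be good, with boundary $\gamma,\gamma',\gamma''$. Put

$$A_\gamma=\{x\in X;\ |\Pi_\gamma x|\le r\},$$

and define $A_{\gamma'}$ in the same way. Outside $A_\gamma$ we have $\phi_\gamma<1/K$. By 3.2(a) and 3.4(a),

$$\mu(A_\gamma\cap X^{P_Q})\ge D^{-2}-1/K-o(1).$$

Since $P_Q$ is symmetric in $\gamma,\gamma'$, the same inequality holds for $A_{\gamma'}$. On the other hand $\mu(X^{P_Q})=D^{-2}+o(1)$, by 3.1(b) and 2.1(c). Hence

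$$\mu(A_\gamma\cap A_{\gamma'})\ge D^{-2}-2/K-o(1).$$

On this intersection $\phi_\gamma\phi_{\gamma'}\ge r^{-2}$. In view of (a), this contradicts 3.4(b). The theorem is proved.

## 4. The sets $\mathcal H_k$

**4.1.** This section does not involve $\mathcal C$. Let $\Lambda_k=\pi_1(US_k)$, with base point over the boundary. The class $\zeta$ of the fibre is central, and $\Lambda_k$ is the product of $\langle\zeta\rangle\cong\mathbf Z$ and a free group of rank $2k$. The group $\Gamma_k$ acts on $\Lambda_k$ and fixes $\zeta$.

Let $G$ be a finite group and let $z$ be a central element of $G$. Let $\mathcal H_k=\mathcal H_k(G,z)$ be the set of homomorphisms $\sigma:\Lambda_k\to G$ with $\sigma(\zeta)=z$. We also view $\sigma$ as a flat $G$-bundle on $US_k$.

We have $|\mathcal H_k|=|G|^{2k}$, and $\mathcal H_{h+k}=\mathcal H_h\times\mathcal H_k$ compatibly with the action of $\Gamma_h\times\Gamma_k$. For $f\in\Gamma_h$ we set

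$$\chi_{G,z}(f)=|G|^{-2h}|\mathcal H_h^f|.$$

This does not change when $h$ is increased, and it is multiplicative for elements supported in different summands. Hence the proof of 2.3 gives:

(a) *For $k$ in an infinite set, let $W_k\subset\mathbf C[\mathcal H_k]$ be $\Gamma_k$-submodules with $\dim W_k\ge c|G|^{2k}$, where $c>0$ is fixed. Then $\mathrm{tr}(f,W_k)/\dim W_k\to\chi_{G,z}(f)$.*

**Proposition 4.2.** *Let $l=\lfloor\log_2|G|\rfloor$ and $m=l+2|G|$. If $k\ge m$ and $\sigma\in\mathcal H_k$ is surjective, then $|\Gamma_k\sigma|\ge|G|^{2(k-m)}$.*

The case $k=m$ is trivial. By induction it is enough to prove:

(a) *If $k>m$ and $\sigma''\in\mathcal H_1$, then $\Gamma_k\sigma$ contains an element $(\sigma',\sigma'')\in\mathcal H_{k-1}\times\mathcal H_1$ with $\sigma'$ surjective.*

Fix lifts of $a_i,b_i$ to $\Lambda_k$, denoted by the same letters. We move $\sigma$ within its orbit in four steps.

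*Step 1.* A strictly increasing chain of subgroups of $G$ has at most $l$ steps. Hence $G$ is generated by $z$ and the values of $\sigma$ on some $l$ handles. A change of coordinates makes these the first $l$ handles. Thus we can assume that $\sigma(\Lambda_l)=G$. (If $l=0$, then $G$ is trivial and (a) is obvious.) The remaining steps do not alter $\sigma|_{\Lambda_l}$.

*Step 2.* Call a side of a curve *removable* if, after we cut along the curve and glue a disc to the boundary circle on that side, the flat bundle extends over the unit tangent bundle of the disc.

Let $n=|G|$ and consider a summand $S_n$ of $S_k$. Lift the standard loops $\eta_1,\dots,\eta_n$ around the holes of $R_n$ to $UR_n$ by means of a constant vector field in the plane. Two of the $n+1$ products $\eta_1\cdots\eta_j$, $0\le j\le n$, have the same holonomy. So there is a curve, surrounding a nonempty set of consecutive holes, whose constant lift has trivial holonomy. This curve is nonseparating. Its outer side is removable, since the constant vector field extends over the plane disc which it bounds.

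We do this in two disjoint summands $S_n$ among the last $k-l$ handles. After a change of coordinates in those handles, we can assume that curves parallel to $a_{k-1}$ and $a_k$ each have a removable side.

*Step 3.* Let $i\in\{k-1,k\}$. Choose the curve parallel to $a_i$ so that it meets $b_i$ once and misses the other standard loops. Cut along it and fill in the removable side, obtaining a surface $\hat S$ with a flat bundle on $U\hat S$.

Push the added disc along a loop $u$ in $U\hat S$. This defines an element of $\Gamma_k$ which is isotopic to the identity on $\hat S$. Hence it does not change the values of $\sigma$ on the standard loops other than $b_i$. The loop $b_i$ consists of two arcs in $\hat S$, one of which ends at the disc. The push prolongs this arc by $u$, so it inserts the holonomy of $u$ into $\sigma(b_i)$.

This holonomy can be any element of $G$, since $S_l\subset\hat S$. We can therefore give $\sigma(b_{k-1})$ and $\sigma(b_k)$ arbitrary values without changing $\sigma$ on the other generators.

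*Step 4.* One foot of the band $a_k$ is next to a foot of $b_{k-1}$. Sliding it over $b_{k-1}$ gives a band with core $a'=b_{k-1}^{\pm1}a_k$. The feet of $a',b_k$ alternate in the same way as those of $a_k,b_k$. Hence some mapping class $f$ of the last two handles carries the loops $(a_k,b_k)$ to $(a',b_k)$.

The values of $\sigma\circ f_*$ on the last handle are

$$\big(\sigma(b_{k-1})^{\pm1}\sigma(a_k)z^{j},\ \sigma(b_k)z^{j'}\big),$$

where $j,j'$ depend only on $f$ and the lifts. By Step 3, this pair can be prescribed arbitrarily. The restriction to the first $k-1$ handles is surjective by Step 1. This proves (a) and the proposition.

## 5. Proof of Theorem 1.4

**5.1.** We return to the setup of §3. We show:

(a) *There are a finite group $G$ of order $D$ and a central element $z\in G$ such that $\chi(f)=\chi_{G,z}(f)$ for all $h$ and all $f\in\Gamma_h$.*

Take $\gamma$ in the last handle of $\Sigma_g$. The surface $S$ of 3.2 is then $S_{g-1}$ with a collar attached, and the disc lies in the collar. We obtain a surjection $\Lambda_{g-1}\to\Pi_\gamma$. It carries the natural action of $\Gamma_{g-1}$ to the action by conjugation.

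For $x\in X_g$, let $N_x$ be the kernel of the action of $\Lambda_{g-1}$ on the orbit $\Pi_\gamma x$. Then $N_{fx}=f_*N_x$ for $f\in\Gamma_{g-1}$.

Choose $x$ as in 3.5. Let $G=\Lambda_{g-1}/N_x$ and let $z$ be the image of $\zeta$. Since $G$ acts faithfully and transitively on $\Pi_\gamma x$, we have $D\le|G|\le K!$. After passing to a smaller infinite set of genera, we can assume that the pair $(G,z)$ is independent of $g$. Let $\sigma\in\mathcal H_{g-1}$ be the quotient map.

Let $\mathcal O_g$ be the $\Gamma_{g-1}$-orbit of the subgroup $N_x$. We have equivariant surjections

$$X_g\supset\Gamma_{g-1}x\longrightarrow\mathcal O_g\longleftarrow\Gamma_{g-1}\sigma\subset\mathcal H_{g-1},$$

the second one being given by taking kernels. Its fibres have at most $|\mathrm{Aut}\,G|$ elements. By 4.2, we have $|\mathcal O_g|\ge c'|G|^{2g}$ for some $c'>0$ independent of $g$. By 2.1(a), we have $|\mathcal O_g|\le|X_g|=O(D^{2g})$. Hence $|G|\le D$, so $|G|=D$.

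By pulling back functions and extending them by zero, we embed the $\Gamma_{g-1}$-module $\mathbf C[\mathcal O_g]$ both in $W_g\subset V_g$ and in $\mathbf C[\mathcal H_{g-1}]$. In each of $V_g$ and $\mathbf C[\mathcal H_{g-1}]$, it has at least a fixed proportion of the dimension. By 2.3 and 4.1(a), the ratio $|\mathcal O_g^f|/|\mathcal O_g|$ tends both to $\chi(f)$ and to $\chi_{G,z}(f)$. This proves (a).

**5.2.** We show:

(a) $z^2=1$.

Let $Q\subset S_2$ be good, with boundary $\gamma,\gamma',\gamma''$. Let $f=t_\gamma^2t_{\gamma'}^2t_{\gamma''}^{-1}$, with the twists supported inside $Q$. By 2.1(d) we have $\chi(f)\ne0$. By 5.1(a), $f$ fixes some $\sigma\in\mathcal H_2$.

Choose a point $o\in UQ$. Choose paths $\epsilon_1,\epsilon_2,\epsilon_3$ in $UQ$ from $o$ to the tangent lifts of the three boundary circles, lying over arcs which meet only at their origin. Let $\ell_i$ be the loop at $o$ which follows $\epsilon_i$, goes once around the tangent lift of the $i$-th circle, and returns. Let $y_i\in G$ be its holonomy. Since $Q$ has Euler characteristic $-1$, we have

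$$y_1y_2y_3=z^{\pm1},$$

after exchanging the indices $1,2$ if necessary.

The derivative of a Dehn twist preserves the vector field tangent to the circles of its annulus. Hence $f$ replaces $\epsilon_i$ by $\ell_i^{n_i}\epsilon_i$, where $(n_1,n_2,n_3)=\pm(2,2,-1)$.

The complement of $Q$ is connected. So $\epsilon_i^{-1}\epsilon_j$ can be completed to a based loop by paths lying over this complement, and $f$ does not move those paths. Since $f$ fixes $\sigma$, we obtain

$$y_1^2=y_2^2=y_3^{-1}.$$

Substituting $y_3=y_1^{-2}$ in the first relation gives $y_2=y_1z^{\pm1}$. Now $y_2^2=y_1^2$ gives (a).

**5.3.** We show:

(a) $\chi_{G,z}(f)=\chi_{G,1}(f)$ for all $f\in\Gamma_h$.

The homomorphisms $\kappa:\Lambda_h\to\mathbf Z/2$ with $\kappa(\zeta)=1$ are the spin structures on $S_h$. They correspond equivariantly to the quadratic forms on $H_1(S_h,\mathbf Z/2)$ which refine the intersection form [J].

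One of them is fixed by $f$, as observed by Atiyah [A]. Indeed, for any such form $\psi$, the function $\psi\circ f-\psi$ is linear and vanishes on $\ker(f-1)$. It therefore equals $\lambda\circ(f-1)$ for some linear form $\lambda$, and $\psi-\lambda$ is fixed by $f$.

Let $\kappa$ be fixed by $f$. By 5.2(a), the map $\sigma\mapsto\sigma z^\kappa$ is a well defined bijection $\mathcal H_h(G,z)\to\mathcal H_h(G,1)$. It commutes with $f$. This proves (a).

**5.4.** Let $M$ be a 3-manifold. It has an open book decomposition with connected binding [My]. Thus $M=M(f)$ for some $h\ge1$ and some $f\in\Gamma_h$. The group $\pi_1M$ is the quotient of $\pi_1S_h$ by the relations $f_*(u)=u$. Hence $\mathcal H_h(G,1)^f=\mathrm{Hom}(\pi_1M,G)$.

By 3.1(c) we can use 1.3(d). Together with 5.1(a) and 5.3(a), it gives

$$\tau(M)=D^{2h-1}\chi(f)=|G|^{2h-1}\chi_{G,1}(f)=|\mathrm{Hom}(\pi_1M,G)|/|G|.$$

Thus 1.4(iii) holds. This completes the proof of Theorem 1.4.

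**Corollary 5.5.** *If the conditions of 1.4 hold, then $D$ and all $d_Y$ are integers. For a group $G$ as in 5.1(a) and all $n$, we have*

$$\sum_Yd_Y^2\theta_Y^n=D\,|\{y\in G;\ y^n=1\}|.$$

We have $D=|G|$. The numbers $\dim V_g=\sum_Y(D/d_Y)^{2g-2}$ determine the $d_Y$ with their multiplicities. So these agree with the dimensions in the example of 0.1, which are integers. The displayed formula is the equality $\chi(t_\gamma^n)=\chi_{G,1}(t_\gamma^n)$ for a nonseparating $\gamma\subset S_1$.

## 6. The sign problem

**6.1.** Let $H$ be a real symmetric matrix with off-diagonal entries $\le0$, and let $\lambda$ be its lowest eigenvalue. The projection onto the lowest eigenspace is $\lim_{t\to\infty}e^{-t(H-\lambda)}$, so its entries are $\ge0$. By the Perron–Frobenius theorem, applied to the irreducible blocks of $H$, this eigenspace has an orthonormal basis of vectors with entries $\ge0$.

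Consider a smooth path of such matrices along which the lowest eigenspace has constant dimension. The geometric parallel transport of this eigenspace is a limit of products of the projections just described. Hence its entries are $\ge0$.

Now suppose that $V_g$ is realized as the lowest eigenspace of $H$, and that each mapping class acts, up to a scalar, by such a transport followed by a permutation of the coordinates. We call this a *stoquastic realization* of $V_g$. In the basis above, the mapping classes then have entries $\ge0$ up to scalars, so $V_g$ is positive. (This is the mechanism used for the torus in [SGR].) From 1.4 we obtain:

(a) *If $V_g$ has a stoquastic realization for infinitely many $g$, then all the $V_g$ and all the numbers $\tau(M)$ are those of untwisted gauge theory with one finite group $G$.*

In the other direction, Kitaev's Hamiltonian [K] for any finite group $G$ is stoquastic, and its lowest eigenspace on $\Sigma_g$ is $\mathbf C[\mathrm{Hom}(\pi_1\Sigma_g,G)/G]$.

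**6.2.** We show that the torus alone does not decide the question. Let $G$ be the quaternion group of order $8$. Let $\omega$ be the element of order $2$ in $H^3(G,U(1))\cong\mathbf Z/8$, and let $\mathcal C$ be the centre of the category of $G$-graded vector spaces with associator $\omega$. Then $\Delta=D=8$, and by [DW], [TV],

$$\tau(M)=\frac18\sum_{\sigma:\pi_1M\to G}\langle\omega,\sigma_*[M]\rangle.$$

The class $\omega$ is divisible by $4$, so its restriction to each proper subgroup is zero. Hence every nonsurjective $\sigma$ contributes $1$. In particular the invariants of lens spaces, and so the higher Gauss sums, are the same as for $\omega=0$.

We show that every $\sigma$ contributes $1$ when $M$ is a torus bundle. We can assume that $\sigma$ is surjective. The image of its restriction $\sigma_0$ to the fibre is abelian and normal, with cyclic quotient. So we can choose a basis $a,b$ of $\mathbf Z^2$ and quaternion generators $i,j$ of $G$ with $\sigma_0(a)=i$ and $\sigma_0(b)=1$.

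The contributions form a character of the stabilizer of $\sigma_0$ in $SL_2(\mathbf Z)\times G$; see [FQ]. This stabilizer is generated by the pairs with second entry in $\langle i\rangle$, together with $(-1,j)$. The former give nonsurjective homomorphisms. The latter gives a homomorphism which factors through the fundamental group of the Klein bottle, whose third homology is zero. So the character is trivial.

By 1.3(d), $V_1$ is therefore isomorphic to the permutation representation on $\mathrm{Hom}(\mathbf Z^2,G)/G$. In particular it is positive.

Now take $M=S^3/G$, whose fundamental class generates $H_3(G)\cong\mathbf Z/8$. The group $G$ has $4$ nonsurjective endomorphisms, each contributing $1$. It has $24$ automorphisms, each contributing $-1$. Thus $\tau(M)=-5/2$, and 1.4(iii) fails. Hence $V_g$ is positive for only finitely many $g$.
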